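\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof}:\ }
\newcommand{\qed}{\quad$\square$\par\medskip}

\title{The Sharp Rate in the Averaging Theorem\\ for Perturbed KdV Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve
\[
\dot u+u_{xxx}-6uu_x=\e f(u),\qquad x\in\T,\qquad \int_\T u\,dx=0,
\]
and let $I(u)$ be its vector of KdV actions. We prove that for $0\le t\lesssim\e^{-1}$ the mean distance from $I(u(t))$ to the solution of the averaged equation is $O(\sqrt\e)$, and that this order cannot be improved. The mean is taken over initial data of arbitrary size, after removing a set of small measure which does not depend on $\e$. The perturbation may be any analytic map that loses no derivatives. The data are Gaussian if the nonlinear part of $f$ gains more than half a derivative, and Gaussian with slightly randomized variances in general.
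\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the equation
\begin{equation}\label{pkdv}
\dot u+u_{xxx}-6uu_x=\e f(u),\qquad x\in\T=\R/\Z,\qquad \int_\T u\,dx=0,
\end{equation}
where $0<\e\le1$ and the operator $f$ may be nonlinear, nonlocal and $x$-dependent. Let $H^p$ be the Sobolev space of real functions on $\T$ with zero mean. The Birkhoff map $\Psi$ identifies $H^p$ with
\[
h^p=\Big\{v=(\mathbf v_1,\mathbf v_2,\dots):\ \mathbf v_j=(v_j,v_{-j})\in\R^2,\ |v|_p^2=\sum(2\pi j)^{2p+1}|\mathbf v_j|^2<\infty\Big\}.
\]
In terms of the actions $I_j=\frac12|\mathbf v_j|^2$ and the angles $\varphi_j=\operatorname{Arg}\mathbf v_j$, KdV becomes $\dot I=0$, $\dot\varphi=W(I)$. The actions belong to the positive octant $h^p_{I+}$ of the space $h_I^p$ with norm $|I|_p=2\sum(2\pi j)^{2p+1}|I_j|$. In the slow time $\tau=\e t$, the actions of a solution of (\ref{pkdv}) satisfy an equation $dI/d\tau=F(I,\varphi)$. One compares them with solutions of the averaged equation
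\begin{equation}\label{av}
\frac{dJ}{d\tau}=\langle F\rangle(J),\qquad \langle F\rangle(J)=\int_{\T^\infty}F(J,\varphi)\,d\varphi .
\end{equation}

In finite dimension there are two basic results on this comparison (see \cite{LM}). Anosov \cite{An} showed that the error tends to zero in measure. Neishtadt \cite{Ne} showed that its mean is $O(\sqrt\e)$ if the frequency map is non-degenerate, and this order is optimal.

For KdV with small viscosity and a random force, averaging was justified by Kuksin and Piatnitski \cite{KPi}. The deterministic analogue of Anosov's theorem is due to Huang \cite{H1}. There $f$ gains more than one derivative, the solutions are assumed to satisfy an a-priori bound, and no rate is obtained. In \cite{H2} the theorem is extended, again without a rate, to equations having a quasi-invariant measure, and such measures are found for smoothing $f$. Other work treats small data \cite{YZ}, or Hamiltonian perturbations near finite-gap tori \cite{H3}. Our aim is the analogue of Neishtadt's theorem. We need neither smoothing nor an a-priori bound.

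\head{Assumption A.} There is an integer $q_0\ge0$ such that $p\ge3+2q_0$ and $f:H^q\to H^q$ is analytic for every $q\in[q_0,p]$.
\medskip

The setting of \cite{H1} has $q_0=0$ and $p\ge3$. The value $q_0=1$ accommodates local nonlinearities. Write the perturbation in Birkhoff coordinates as $X(v)=d\Psi(u)f(u)$, where $u=\Psi^{-1}(v)$. Fix any $\zeta_0\ge0$ such that
\begin{equation}\label{X}
X:h^q\to h^{q+\zeta_0}\quad\text{is analytic for }q_0\le q\le p .
\end{equation}
The choice $\zeta_0=0$ is always possible (see Section 1).

\head{Definition 0.1.} Let $\mu$ be the Gaussian measure on $h^p$ under which the $v_{\pm j}$ are independent and centred, with variances $\sigma_j(2\pi j)^{-2p-1}$, where $\sum\sigma_j<\infty$. We call $\mu$ {\it admissible} if $\sigma_j\ge cj^{-\zeta}$ for some $c>0$ and $\zeta<\zeta_0+5/4$. For $\theta\in\ell^\infty$ we denote by $\mu_\theta$ the admissible measure with $e^{2\theta_j}\sigma_j$ in place of $\sigma_j$.
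\medskip

The argument of \cite{H1} uses (\ref{X}) with $\zeta_0>1$ (in \cite{H2} this is listed as a separate hypothesis) and measures with $\zeta=\zeta_0$. All these measures are admissible in our sense.

For $T>0$ let $\mathcal D_T\subset h^p$ be the open set of all $v$ such that the solution $J$ of (\ref{av}) with $J(0)=I(v)$ exists on $[0,T]$. For $v\in\mathcal D_T$ let $I^\e(\tau),\varphi^\e(\tau)$ be the actions and angles of the solution of (\ref{pkdv}) issued from $\Psi^{-1}(v)$. We put
\[
\Delta_\e(v)=1\wedge\sup_{0\le\tau\le T}|I^\e(\tau)-J(\tau)|_p,\qquad
\Delta^k_\e(v)=1\wedge\sup_{0\le\tau\le T}\Big|\int_0^\tau e^{ik\cdot\varphi^\e(s)}ds\Big| ,
\]
where $k\ne0$ is a finitely supported integer vector. Both quantities are set equal to $1$ if the solution does not exist on $[0,T]$. Our main result is the following.

\head{Theorem 0.2.} {\it Let Assumption A hold and let $\mu$ be admissible. Choose a probability measure $\nu$ on $h^p$ in one of three ways.
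\begin{enumerate}
\item[(a)] Suppose that $f(u)=Lu+g(u)$, where $L$ is a linear operator bounded on $H^{q_0}$ and on $H^{q_0+1}$, and $g:H^{q_0}\to H^{q_0+s}$ is analytic for some $s>1/2$. Take $\nu=\mu$.
\item[(b)] Suppose that $q_0=1$ and $f(u)=g(x,u(x))-\int_\T g(x,u)\,dx$, with $g$ real-analytic on $\T\times\R$. Take for $\nu$ the law of $tv$, where $v$ has law $\mu$ and $t>0$ is any independent random amplitude having a density.
\item[(c)] For arbitrary $f$ and any $\eta>0$, take $\nu=\int\mu_\theta\,P_\eta(d\theta)$. Here $P_\eta$ is a probability measure on $\{\|\theta\|_\infty\le\eta\}$, depending on $f$, which is constructed in Section 3.
\end{enumerate}
Then for any $T,\rho>0$ there is a compact set $\Gamma\subset\mathcal D_T$ with $\nu(\mathcal D_T\setminus\Gamma)<\rho$, and there are constants $C$, $C_k$, such that for all $0<\e\le1$
\[
\text{\rm(i)}\quad\int_\Gamma\Delta_\e\,d\nu\le C\sqrt\e,\qquad\qquad
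\text{\rm(ii)}\quad\int_\Gamma\Delta^k_\e\,d\nu\le C_k\sqrt\e\quad(k\neq0).
\]
If the solutions of (\ref{pkdv}) satisfy $\|u(t)\|_p\le C(T,\|u(0)\|_p)$ for $0\le t\le T/\e$, then $\mathcal D_T=h^p$.}
\medskip

Negative times are treated in the same way. Case (a) contains the perturbations of \cite{H1} and the friction $f=-u$, about which that paper asks. By (i), the data in $\Gamma$ with error at least $r\le1$ have measure at most $C\sqrt\e/r$. If $\sum\sqrt{\e_n}<\infty$, then along $\e_n$ the actions converge and the angles equidistribute for $\nu$-almost every $v\in\mathcal D_T$.

The rate is attained already by a damped and forced KdV equation.

\head{Proposition 0.3.} {\it Let $f(u)=-|\partial_x|^{-s}u+A\cos2\pi x$ with $s\ge0$ and $A\ne0$. Let $p\ge3$, $T>0$, and let $\mu$ be admissible. Then case (a) applies and the a-priori bound holds. There is a non-empty open set $U\subset h^p$ such that
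\[
\liminf_{\e\to0}\e^{-1/2}\Delta_\e(v)>0\qquad\text{for $\mu$-almost every }v\in U .
\]
If $|A|$ is large, then also $\limsup_{\e\to0}\Delta_\e(v)>0$ for $\mu$-almost every $v\in U$.}
\medskip

By Fatou's lemma, the integral in (i) is then of exact order $\sqrt\e$ once $\rho<\mu(U)$. The last assertion shows that one cannot have almost sure convergence as $\e\to0$ continuously. In particular, the almost sure equidistribution stated in Theorem 0.2(ii) of the arXiv version of \cite{H1} has to be weakened to convergence in measure; see the end of Section~5.

We do not treat perturbations that lose derivatives, such as $u_{xx}$. Nor do we decide whether the randomization in (b) and (c) can be omitted.

The proof uses the regularized correctors of the finite-dimensional theory \cite{Ne,LM} and has two further ingredients.

First, we bound the law of the solution from above. By dispersion, a high mode is only rotated and rescaled, up to a smoother remainder. This is a nonlinear smoothing estimate in the spirit of \cite{BIT,ET}; see \cite{OTT} for the use of such estimates in proving quasi-invariance. The rescaling can make a Gaussian measure singular to itself. But the possible rescalings form a very thin set, and they can be absorbed by random variances.

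Second, we sum the contributions of infinitely many resonances. A resonance between high modes is crossed very slowly. It involves at least four modes, however, and the smallness of two of them compensates for the slow crossing.

Section 1 collects facts on KdV, and Section 2 deals with the averaged equation and the harmonics of $F$. Section 3 is devoted to the transport of Gaussian measures. Theorem 0.2 is proved in Section 4 and Proposition 0.3 in Section 5. The Appendix contains the proof of a non-degeneracy estimate for the frequencies.

\head{Agreements.} Let $B(R)$ be the closed ball of radius $R$ in $h^p$, and let $B^I(R)$ be the convex set of its actions. A map defined on $h^q$, $q\le p$, is called {\it analytic} if, for each $R$, it extends to a bounded holomorphic map on a complex $\delta_R$-neighbourhood of $B(R)$ in $h^q$. The same convention applies to $H^q$. For $q<p$ every real-analytic map has this property, because $B(R)$ is compact in $h^q$.

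\head{Notation.} Positive constants $C,c$ may depend on $f,p,\mu,T$ and on the parameters $R,M$ below. They do not depend on $\e$ or on summation indices. The letters $k,l$ denote finitely supported integer vectors, $|k|=\sum|k_j|$, and $e_n$ is the $n$-th basis vector. The projection on the modes $j\le N$ is $\Pi_N$.

\section{Preliminaries}

\subsection{The Birkhoff map and the frequencies}

\head{Theorem 1.1} (\cite{KP,KST}). {\it For each integer $m\ge0$, the map $\Psi:H^m\to h^m$ is a real-analytic diffeomorphism, and $|\Psi(u)|_0=\|u\|_0$. The differential $\cF=d\Psi(0)$ is the Fourier transform with weights $(2\pi j)^{-1/2}$. The maps $\Psi-\cF:H^m\to h^{m+1}$ and $\Psi^{-1}-\cF^{-1}:h^m\to H^{m+1}$ are real-analytic.}
\medskip

For $0<q\le p$ take $m=\lceil q\rceil-1<p$, and for $q=0$ take $m=0$. We see that $\Psi$ and $\Psi^{-1}$ are analytic between $H^q$ and $h^q$ in the sense of the Agreements. Hence Assumption A implies (\ref{X}) with $\zeta_0=0$.

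The frequencies are $W_j=\partial\mathcal H/\partial I_j$, where $\mathcal H=\int(\frac12u_x^2+u^3)dx$. Put $\kappa_j=(2\pi j)^3$ and $\omega_k(I)=k\cdot W(I)$.

\head{Lemma 1.2} (\cite{KMMT,KM}). {\it The map $W-\kappa$ extends to a holomorphic map from a complex neighbourhood of the positive octant of $\ell^2$ into $\ell^2$.}
\medskip

The set $B^I(R)$ is compact in $\ell^2$. So $W_j-\kappa_j\to0$ uniformly on it as $j\to\infty$, and in a fixed complex $\ell^2$-neighbourhood of it
\begin{equation}\label{om}
|\omega_k-k\cdot\kappa|+\|d\omega_k\|\le C|k| .
\end{equation}

\head{Lemma 1.3.} {\it Let $I\in B^I(R)$, and let $\|\cdot\|$ be the $\ell^2$-norm. For finitely supported real vectors $\xi,\xi',\xi''$ with $\Pi_N\xi'=\xi'$ and $\Pi_N\xi''=0$, we have}
\[
\xi\cdot dW(I)\xi\le-c\|\xi\|^2,\qquad |\xi'\cdot dW(I)\xi''|\le CN^{-1}\|\xi'\|\|\xi''\| .
\]

Concavity of $\mathcal H$ in the actions was proved in \cite{KK}. Strict concavity was obtained near the origin in \cite{KMMT}, on a dense open set in \cite{KM}, and at each finite-gap point in \cite{H3}. We need constants that are uniform on $B^I(R)$, so we prove the lemma in the Appendix.

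\subsection{Equation (\ref{pkdv}) in complex Birkhoff coordinates}

We identify $v$ with the sequence $z_j=\sqrt{2\pi j}\,(v_j+iv_{-j})$, $j\ge1$, and write $z_{-j}=\bar z_j$. Then $|z|_q^2=\sum_{j\geq1}(2\pi j)^{2q}|z_j|^2$ and $I_j=|z_j|^2/4\pi j$. From now on a dot denotes $d/d\tau$, and $X$ is written in the coordinates $z$. Equation (\ref{pkdv}) becomes
\begin{equation}\label{z}
\dot z_n=i\e^{-1}W_n(I)z_n+X_n(z),\qquad \dot I_n=F_n(z)=\frac{\operatorname{Re}(\bar z_nX_n)}{2\pi n}.
\end{equation}
The map $F:h^q\to h_I^q$ is analytic for $q_0\le q\le p$. We shall often use the sequence
\[
y_j=|z_j|+|X_j(z)|,\qquad\text{for which}\quad\sum j^{2p}y_j^2\le C\quad\text{on }B(R).
\]

The operator $i\e^{-1}\kappa$ generates a unitary group, and the rest of the vector field in (\ref{z}) is Lipschitz on balls of $h^p$. Thus solutions exist as long as they stay bounded. They are continuous in $h^p$ and $C^1$ in $h^{p-3}$. Let $\tau_R$ be the first time at which $|z(\tau)|_p\ge R$.

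The Galerkin system is the system on $\Pi_Nh^p$ obtained by replacing $X$ with $\Pi_NX$. For fixed $\e$ and $\tau<\tau_R$, its solutions with data $\Pi_Nz(0)$ converge to $z$ in $C([0,\tau];h^p)$, by Duhamel's formula and Gronwall's lemma.

\section{The averaged equation and the harmonics of $F$}

Let $\Phi_\alpha$, $\alpha\in\T^\infty$, be the rotation $z_{\pm j}\mapsto e^{\pm i\alpha_j}z_{\pm j}$. The $k$-th harmonic of a map $g$ is
\[
g^k(z)=\int_{\T^\infty}g(\Phi_\alpha z)e^{-ik\cdot\alpha}d\alpha .
\]
In particular $F^0=\langle F\rangle$. This map is even in each $\mathbf v_j$, and a complex displacement of $I$ of size $\delta^2$ lifts to a displacement of $v$ of size at most $\delta$. Therefore $\langle F\rangle$ is a bounded holomorphic function of $I$ in a uniform neighbourhood of $B^I(R)$ in $h^p_I$, and it is Lipschitz on $B^I(R)$ (cf.\ \cite[Lemma 4.2]{KPi} and \cite[Corollary 2.2]{H2}). Since $\langle F_j\rangle$ vanishes when $I_j=0$, equation (\ref{av}) defines an analytic local flow on $h^p_{I+}$.

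The {\it indices} of $k$ are the entries of the list $i_1\ge i_2\ge\dots\ge i_{|k|}$ in which each $j$ appears $|k_j|$ times. If $S$ is a sublist, then $k\setminus S$ is the vector obtained by deleting these indices and keeping the signs. For a small $c>0$ put
\[
w(k)=\prod_j(1+cj^{5/4})^{-|k_j|}.
\]
The sum $\sum_k b^{|k|}w(k)$ factorizes and is finite for $1<b<1+c$. Hence
\begin{equation}\label{w}
\sum_k(1+|k|)^Nw(k)<\infty\qquad\text{for every }N.
\end{equation}

\head{Lemma 2.1.} {\it Let $q_0\le q\le p-2$, and let $g$ be an analytic map from $h^q$ to a Banach space. If $c$ is small enough, then for $z\in B(R)$ and any sublist $S$ of at most five indices of $k$,}
\[
\|g^k(z)\|\le Cw(k\setminus S)\prod_{i\in S}i^q|z_i|,\qquad
\|dg^k(z)X(z)\|\le Cw(k\setminus S)\prod_{i\in S}i^qy_i .
\]
\pf Regard $z_j$ and $z_{-j}$ as independent complex variables. Let $z'=z+tX(z)$ with $t\in\mathbb C$ and $|t|\le\delta$, where $\delta$ is small. Then $|z'_{\pm j}|\le y_j$. Put $\delta_j=\delta$ for $j\in S$ and $\delta_j=\delta j^{-3/4}$ otherwise. For each $j$ with $k_j\ne0$, move the contour of $\alpha_j$ in the integral for $g^k(z')$ to
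\[
\operatorname{Im}\alpha_j=-\operatorname{sgn}(k_j)\log\big(1+\delta_j/(j^qy_j)\big).
\]
(If $y_j=0$ for such a $j$, then $g^k(z')=0$.) The point $\Phi_\alpha z'$ stays within distance $C\delta$ of $B(R)$ in $h^q$, so
\[
\|g^k(z')\|\le C\prod_j\big(1+\delta_j/(j^qy_j)\big)^{-|k_j|}.
\]
Since $j^qy_j\le Cj^{-2}$, each of the $|k|$ factors is at most $(1+cj^{5/4})^{-1}$. A factor corresponding to $j\in S$ is also at most $Cj^qy_j$. Cauchy's estimate in $t$ gives the second inequality. For the first one, take $t=0$ and use $|z_j|$ instead of $y_j$.\qed

Taking $S$ empty, we see that $F=\sum_kF^k$ converges absolutely in $h^{q_0}_I$, uniformly on $B(R)$. We also need bounds in $h_I^p$. For $k\neq0$ and a non-negative sequence $x$ define
\begin{equation}\label{E}
E_k(x)=\min_{q,S}\ |k|\,i_1^{2(p-q)}\,w(k\setminus S)\prod_{i\in S}i^qx_i .
\end{equation}
The minimum is over $q\in\{q_0,p-2\}$ and over sublists $S$ of at most four indices of $k$.

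\head{Lemma 2.2.} {\it For $z\in B(R)$ and $k\ne0$, with $|z|=(|z_j|)_{j\geq1}$, we have}
\[
|F^k(z)|_p\le CE_k(|z|),\qquad |dF^k(z)X(z)|_p\le CE_k(y).
\]
\pf The function $4\pi nF_n^k$ is the sum of $\bar z_nX_n^{k+e_n}$ and of the conjugate of the same expression for $-k$. So it suffices to estimate the sum over $n$ of
\begin{equation}\label{term}
n^{2p}|z_n||X_n^l|\le Cn^{2(p-q)}\,\big(n^q|z_n|\big)\,|X^l|_q,\qquad l=k+e_n .
\end{equation}

If $k_n\ge0$, the indices of $l$ are those of $k$ together with $n$. Apply Lemma 2.1 to $X^l$ with $n$ added to $S$. Then (\ref{term}) is at most $Cn^{2p}|z_n|^2w(k\setminus S)\prod_Si^q|z_i|$, and we can sum over $n$.

There are at most $|k|$ values of $n$ with $k_n<0$. For them $n\le i_1$, and the indices of $l$ are those of $k$ with one copy of $n$ deleted. If $n\in S$, apply Lemma 2.1 with that copy deleted from $S$. If $n\notin S$, apply it with $S$ and use $n^q|z_n|\le Cw(e_n)$.

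This proves the first bound. The second follows in the same way from the Leibniz rule.\qed

\section{Transport of Gaussian measures}

Put $b_n(z)=\partial X_n/\partial z_n$ and $\beta(z)=(\operatorname{Re}b_n(z))_{n\ge1}$. The $b_n$ are diagonal entries of a bounded operator, so they are uniformly bounded on $B(R)$. The divergence of $X_n$ in the $z_n$-plane is $2\beta_n$.

\head{Lemma 3.1.} {\it Let $\zeta<\zeta_0+5/4$ and $\tau\le T$. Let $z$ be a solution of (\ref{z}), or of a Galerkin system, which stays in $B(R)$ on $[0,\tau]$. Then}
\[
|z_n(\tau)|=\exp\Big(\int_0^\tau\beta_n(z(s))\,ds\Big)\,|z_n(0)+r_n|,\qquad |r|_{p+\zeta}\le C .
\]
\pf Let $\Theta_n(\tau)=\int_0^\tau(i\e^{-1}W_n+b_n)ds$. The identity holds with
\[
r_n=\int_0^\tau e^{-\Theta_n}(X_n-b_nz_n)\,ds
\]
(and $r_n=0$ for the modes absent from a Galerkin system). Let $\|\cdot\|_{(N)}$ be the $\ell^2$-norm over $N\le n<2N$. It is enough to prove that $\|r\|_{(N)}\le CN^{-p-\zeta_0-5/4}$ for $N\ge2$. We use the elementary inequality
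\begin{equation}\label{parts}
|\Omega|\,\Big|\int_0^\tau\phi\,ds\Big|\le|\phi(0)|+|\phi(\tau)|+\int_0^\tau|\e\dot\phi-i\Omega\phi|\,ds,\qquad\Omega\in\R .
\end{equation}

Put $q=p-3$, $z^\flat=\Pi_{\sqrt N}z$ and $z^\sharp=z-z^\flat$. Then
\[
X_n(z)=X_n(z^\flat)+\sum_{|m|>\sqrt N}\mathcal A_{nm}z_m,\qquad \mathcal A=\int_0^1dX(z^\flat+tz^\sharp)\,dt .
\]
As $|\e\dot z|_q\le C$, the operators $\mathcal A$ and $\e\dot{\mathcal A}$ are uniformly bounded from $h^q$ to $h^{q+\zeta_0}$. We estimate three contributions to $r$.

{\it The term $X_n(z^\flat)$.} We have $|\e\dot z^\flat|_p\le CN^{3/2}$. Apply (\ref{parts}) with $\Omega=-\kappa_n$, and use (\ref{X}) in $h^p$. The contribution is at most $CN^{-3}N^{-p-\zeta_0}N^{3/2}$.

{\it The term $m=n$.} Here $|\mathcal A_{nn}-b_n|\le CN^{-\zeta_0}|z^\sharp|_q\le CN^{-\zeta_0-3/2}$. So $(\mathcal A_{nn}-b_n)z_n$ contributes at most $CN^{-p-\zeta_0-3/2}$.

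{\it The terms $m\ne n$.} Apply (\ref{parts}) to $\phi=e^{-\Theta_n}\mathcal A_{nm}z_m$ with $\Omega=(2\pi)^3(m^3-n^3)$. By Minkowski's inequality it remains to bound, at a fixed time,
\[
\Big\|\sum_{|m|>\sqrt N,\ m\ne n}\frac{\alpha_{nm}\,y_{|m|}}{|m^3-n^3|}\Big\|_{(N)},
\qquad \alpha_{nm}=|\mathcal A_{nm}|+\e|\dot{\mathcal A}_{nm}| .
\]
We know that $\|\alpha_{\cdot\,m}\|_{(N)}\le CN^{-q-\zeta_0}|m|^q$. Hence the part $|m|<N/2$ is at most
\[
CN^{-p-\zeta_0}\sum_{m>\sqrt N}m^{p-3}y_m\le CN^{-p-\zeta_0-5/4}.
\]
For $|m|\ge N/2$ we have $\alpha_{nm}\le CN^{-p-\zeta_0}|m|^p$. In this range the kernel $|m^3-n^3|^{-1}$ has row and column sums $O(N^{-2}\log N)$. Schur's test bounds this part by $CN^{-p-\zeta_0-2}\log N$.\qed

We now describe the rescaling factors. Let $Y=\ell^2$ in case (a), $Y=\ell^2\oplus\R\mathbf 1$ in case (b), and $Y=\ell^\infty$ in case (c). Here $\mathbf 1=(1,1,\dots)$.

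\head{Lemma 3.2.} {\it The map $\beta-\beta(0):h^{q_0}\to Y$ is analytic.}
\pf Case (c) follows from (\ref{X}). For the other cases, note that a bounded operator $h^q\to h^{q+s}$ has diagonal entries $O(n^{-s})$. They are square summable if $s>1/2$. Write $\Psi^{-1}=\cF^{-1}+\Psi_1$. By Theorem 1.1, the difference $X(z)-\cF f(\Psi^{-1}z)$ is analytic from $h^{q_0}$ to $h^{q_0+1}$.

In case (a) it follows that $X-\cF L\cF^{-1}$ is analytic from $h^{q_0}$ to $h^{q_0+\min(s,1)}$. The linear part contributes a constant to $\beta$.

In case (b) the differential of $\cF f(\Psi^{-1}z)$ is $\cF\,df(u)\cF^{-1}+\cF\,df(u)\,d\Psi_1(z)$. All diagonal entries of the first operator equal $\int_\T g_u(x,u)\,dx$. The second operator is bounded from $h^0$ to $h^1$ and depends analytically on $z\in h^1$.\qed

The Kolmogorov width $d_n(K)$ of a set $K$ in a Banach space is the infimum of $\sup_{x\in K}\operatorname{dist}(x,V)$ over $n$-dimensional subspaces $V$. We use the following theorem of Cohen and DeVore \cite[Theorem 1]{CD}. Let $g$ be a bounded holomorphic map from an open subset of a complex Banach space to another Banach space. If a compact subset $K$ of its domain has $d_n(K)=O(n^{-s})$ with $s>1$, then $d_n(g(K))=O(n^{-t})$ for every $t<s-1$.

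\head{Lemma 3.3.} {\it For any $\eta>0$ there is a random element $\theta$ of $Y$ with $\mathbf E\|\theta\|_Y\le\eta/2$, whose law $P$ has the following property. For all $R$ and $T$ there is a constant $C$ such that the law of $\theta+h$ is at most $CP$ whenever
\begin{equation}\label{h}
h=\int_0^\tau\big(\beta(z(s))-\beta(0)\big)\,ds,\qquad\tau\le T,
\end{equation}
for a continuous path $z$ in $B(R)$.}
\pf First fix $R$. The widths of $B(R)$ in $h^{q_0}$ are $O(n^{-3})$, so those of its image under $\beta-\beta(0)$ are $O(n^{-3/2})$. The distance to a subspace is a seminorm. Hence there are real subspaces $\{0\}=V_0\subset V_1\subset\cdots$ of $Y$, with $\dim V_i\le C2^i$, such that $\operatorname{dist}(h,V_i)\le CT2^{-3i/2}$ for every $h$ of the form (\ref{h}). Thus
\[
h=\sum_{i\ge1}h_i,\qquad h_i\in V_i,\qquad\|h_i\|_Y\le CT2^{-3i/2}.
\]
Let $\theta^{(i)}\in V_i$ be independent, with densities proportional to $\exp(-\|x\|_Y/t_i)$, where $t_i=\delta2^{-5i/4}$. Then $\mathbf E\|\theta^{(i)}\|_Y=t_i\dim V_i$. So $\sum_i\theta^{(i)}$ converges, and its mean norm is at most $C\delta$. The law of $(\theta^{(i)}+h_i)_i$ has density at most $\exp\sum_i\|h_i\|_Y/t_i\le e^{CT/\delta}$ with respect to the law of $(\theta^{(i)})_i$. This proves the required property for the given $R$.

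The property survives the addition of an independent random element. We therefore add up independent elements constructed for $R=1,2,\dots$, with rapidly decreasing $\delta$.\qed

In case (b) we further add to $\theta$ an independent standard normal multiple of $\mathbf 1$. In case (c) we let $P_\eta$ be $P$ conditioned on $\{\|\theta\|_\infty\le\eta\}$. Define
\[
\bar\nu=\int\mu_\theta\,P(d\theta),\qquad \nu_M=\int_{\|\theta\|_\infty\le M}\mu_\theta\,P(d\theta).
\]
In all three cases
\begin{equation}\label{ac}
\nu\ll\bar\nu .
\end{equation}
This is clear in case (c). By Kakutani's theorem, $\mu_\theta$ and $\mu_{\theta'}$ are equivalent when $\theta-\theta'\in\ell^2$. This settles case (a). In case (b) it shows that a $\bar\nu$-null set is $\mu_{t\mathbf 1}$-null for almost every $t\in\R$, which gives (\ref{ac}).

Put $a_j^2=\int|z_j|^2d\mu=2\sigma_j(2\pi j)^{-2p}$. Admissibility and (\ref{X}) give
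\begin{equation}\label{a}
\sum j^{2p}a_j^2<\infty,\qquad a_j\ge cj^{-p-\zeta/2},\qquad |X_j(z)|\le Cj^{5/8}a_j\quad\text{on }B(R).
\end{equation}

\head{Theorem 3.4.} {\it For any $R,M,T$ there are $C,M'$ such that, for all $\e\le1$, $\tau\le T$ and Borel $\phi\ge0$,}
\[
\int_{\{\tau<\tau_R\}}\phi(z(\tau))\,\nu_M(dz(0))\le C\sup_{\|\theta\|_\infty\le M'}\int_{B(R)}\phi\,d\mu_\theta .
\]
\pf Consider first a Galerkin system. The projection of $\mu_\theta$ to $\Pi_Nh^p$ has the density
\[
\varrho_\theta(z)=\prod_{n\le N}\frac{e^{-2\theta_n}}{\pi a_n^2}\exp\big(-e^{-2\theta_n}|z_n|^2/a_n^2\big).
\]
Take a trajectory that stays in the interior of $B(R)$ on $[0,\tau]$, and define $h$ by (\ref{h}). The KdV vector field is divergence free. So the Jacobian of the map $z(0)\mapsto z(\tau)$ is $\mathcal J=\exp\big(2\sum_{n\le N}(\tau\beta_n(0)+h_n)\big)$. By Lemma 3.1, for $\|\theta\|_\infty\le M$,
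\[
\mathcal J\,\varrho_{\theta+h+\tau\beta(0)}(z(\tau))=\varrho_\theta(z(0)+r)\ge c\,\varrho_\theta(z(0)).
\]
The inequality holds because, by (\ref{a}),
\[
\sum_na_n^{-2}|r_n|\big(2|z_n(0)|+|r_n|\big)\le C|r|_{p+\zeta}\big(|z(0)|_p+|r|_p\big)\le C .
\]
Integrate over $\|\theta\|_\infty\le M$ and remove the shift $h$ by Lemma 3.3. Since $\|h\|_\infty\le C$, we get
\[
\int_{\|\theta\|_\infty\le M}\varrho_\theta(z(0))\,P(d\theta)\le C\mathcal J\int_{\|\theta\|_\infty\le M+C}\varrho_{\theta+\tau\beta(0)}(z(\tau))\,P(d\theta).
\]
Put $m_\tau=\int_{\|\theta\|_\infty\le M+C}\mu_{\theta+\tau\beta(0)}P(d\theta)$. A change of variables shows that the integral of $\phi(z(\tau))$ over these Galerkin trajectories is at most $C\int\phi\circ\Pi_N\,dm_\tau$.

For bounded continuous $\phi\ge0$, let $N\to\infty$ and use Fatou's lemma. The left-hand side in the theorem is then at most $C\int\phi\,dm_\tau$. This inequality between finite measures extends to Borel functions, and we apply it to $\phi\mathbf 1_{B(R)}$.\qed

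\section{Proof of the main theorem}

Fix $R$, $M$ and $T$. For $k\ne0$ let $j(k)$ be the smallest index of $k$. Write $\dot\omega_k(z)=\sum_n\partial_{I_n}\omega_k\,F_n(z)$ for the derivative of $\omega_k$ along (\ref{z}). On $B(R)$ it is bounded by $C|k|$.

\subsection{Proof of assertion (i)}

We first estimate the time spent near one resonance, and the flux through it.

\head{Lemma 4.1.} {\it Let $k\ne0$, $j=j(k)$ and $\lambda>0$. Uniformly for $\theta$ in bounded subsets of $\ell^\infty$,}
\[
\int_{B(R)}\frac{\lambda\,d\mu_\theta}{\omega_k^2+\lambda^2}\le C|k|^C\frac{j}{a_j^2},\qquad
\int_{B(R)}\frac{\lambda\,|\dot\omega_k|\,d\mu_\theta}{\omega_k^2+\lambda^2}\le C|k|^Cj^{7/4}.
\]
\pf Under $\mu_\theta$ the actions $I_n$ are independent exponential variables, with means comparable to $a_n^2/n$. Put $D=j/a_j^2$, so that $c\le D\le Cj^{2p+1+\zeta}$.

Let $\xi=\Pi_Nk\neq0$, where $N=\max(j,C_1|k|^2)$ and $C_1$ is a large integer. By Lemma 1.3, the derivative of $\omega_k$ in the direction $\xi$ is at most $-c/2$ on the convex set $B^I(R)$. The support of $\xi$ is either $\{j\}$ or a subset of $[1,C_1|k|^2]$. In both cases $\sum_n|\xi_n|n/a_n^2\le C|k|^CD$.

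Let $Z$ be the set of $I\in B^I(R)$ for which $\omega_k(I)$ lies in a given interval of length $\ell$, and put $t=3\ell/c$. The sets $Z+mt\xi$, $m=0,1,\dots$, are disjoint. If $Z^+$ is their union, the measure of $Z$ is the difference of the measures of $Z^+$ and $Z^++t\xi$. A shift by $x$ changes an exponential law in total variation by at most $|x|$ divided by its mean. So the measure of $Z$ is at most $C|k|^CD\ell$. Thus the law of $\omega_k$ on $B(R)$ has density at most $C|k|^CD$, and the first inequality follows.

For the second, split $\sum_n|\partial_{I_n}\omega_k||F_n|$ into three parts.

{\it The terms with $n>j$.} By (\ref{X}), $\sum_{n>j}|F_n|\le Cj^{-2p-1-\zeta_0}\le Cj^{5/4}/D$. By (\ref{om}) and the first inequality, these terms contribute at most $C|k|^Cj^{5/4}$.

{\it The terms with $n\le j$, at points where $|\partial_{I_n}\omega_k|\le1/D$.} Their sum is at most $C/D$, so they contribute at most $C|k|^C$.

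{\it The remaining terms.} Fix $n\le j$ and all action-angle variables except $I_n$. Then $I_n$ ranges over a segment of bounded length, and we may assume that $|\partial_{I_n}\omega_k|>1/D$ somewhere on it. The function $\partial_{I_n}\omega_k$ is holomorphic and bounded by $C|k|$ in a fixed neighbourhood of the segment. By Jensen's inequality it has at most $C\log(2+|k|D)$ zeros on the segment. On each interval of monotonicity of $\omega_k$,
\[
\int\frac{\lambda\,|\partial_{I_n}\omega_k|}{\omega_k^2+\lambda^2}\,dI_n\le\pi .
\]
The product of $|z_n|$ and the density of $I_n$ is at most $Cn/a_n$. So by (\ref{a}) the product of $|F_n|$ and this density is at most $Cn^{5/8}$. Summing over $n\le j$ we get
\[
Cj^{13/8}\log(2+|k|D)\le C|k|j^{7/4}.\quad\square
\]

We call $k\ne0$ {\it resonant} if $\Omega_k:=\inf_{B^I(R)}|\omega_k|<1$. The next lemma performs the summation over $k$.

\head{Lemma 4.2.} {\it Fix $N$ and a positive sequence $\Lambda$. Let $x$ be a non-negative sequence with $\sum j^{2p}x_j^2\le C$ and $\Lambda_jx_j\le Cj^{11/8}$. Then, uniformly in $x$,}
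\[
\sum_{k\ \rm non\mbox{-}resonant}\frac{|k|E_k(x)}{\Omega_k}+\sum_{k\ \rm resonant}|k|^N\Lambda_{j(k)}E_k(x)\le C' .
\]
\pf Put $\hat x_j=j^px_j$, and put $i_2=0$ if $|k|=1$.

Suppose first that $i_1>C_2(1+|k|i_2)$, where $C_2$ is large. Then $\Omega_k\ge i_1^3$ by (\ref{om}). Taking $q=p-2$ and $S=(i_1)$ in (\ref{E}), we get
\[
|k|E_k(x)/\Omega_k\le|k|^2\,i_1^{-1}\hat x_{i_1}\,w(k\setminus S).
\]
This is summable by (\ref{w}) and the Cauchy--Schwarz inequality.

Apart from finitely many $k$ with $|k|=1$, all other $k$ satisfy $|k|\ge2$ and $i_1\le2C_2|k|i_2$. For them take $q=q_0$ and $S=(i_1,i_2)\cup S'$. Then
\begin{equation}\label{bal}
E_k(x)\le C|k|^C\,\hat x_{i_1}\hat x_{i_2}\,w(k\setminus S)\prod_{i\in S'}i^{q_0}x_i .
\end{equation}
The sums $\sum_{n}(1+|\kappa_n-t|)^{-1}$ are bounded uniformly in $t\in\R$. So, if the other indices of $k$ and all signs are fixed, Schur's test gives
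\begin{equation}\label{schur}
\sum_{i_1,i_2}\frac{\hat x_{i_1}\hat x_{i_2}}{1+|k\cdot\kappa|}\le C .
\end{equation}
By (\ref{om}), the quantity $C|k|/(1+|k\cdot\kappa|)$ majorizes $1/\Omega_k$ for non-resonant $k$, and it majorizes $1$ for resonant $k$. Hence (\ref{bal}) with $S'$ empty, (\ref{schur}) and (\ref{w}) bound the rest of the non-resonant sum. They also bound the sum over resonant $k$ with $j(k)\le j_*$, for any fixed $j_*$.

Choose $j_*$ so that $|W_j-\kappa_j|\le1$ on $B^I(R)$ for $j>j_*$. A positive cube is not a sum of two positive cubes (Euler). Therefore $|k\cdot\kappa|\ge(2\pi)^3$ whenever $1\le|k|\le3$. It follows that every resonant $k$ with $j(k)>j_*$ has $|k|\ge4$. For these $k$ we use (\ref{bal}) with $S'=(i_3,i_{|k|})$, where $i_{|k|}=j(k)$. After applying (\ref{schur}) and (\ref{w}) we are left with
\[
\sum_i\sum_{j\le i}i^{q_0}x_i\,j^{q_0}\Lambda_jx_j\le C\sum_ii^{2q_0+19/8-p}\,\hat x_i\le C\sum_ii^{-5/8}\hat x_i\le C .\quad\square
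\]

Let $\tau_*=T\wedge\tau_R$ and $\Gamma_M=\{z:\ |z_j|\le Mja_j\text{ for all }j\}$. The union of the sets $\Gamma_M$ has full measure for every $\mu_\theta$. The main estimate is as follows.

\head{Lemma 4.3.}
\[
\int_{\Gamma_M}\ \sup_{\tau\le\tau_*}\Big|\int_0^\tau\big(F-\langle F\rangle\big)(z(s))\,ds\Big|_p\,\nu_M(dz(0))\le C\sqrt\e .
\]
\pf Let $\lambda_k=0$ for non-resonant $k$. For resonant $k$ let $\lambda_k=\sqrt\e\,j^{3/8}a_j$, where $j=j(k)$. Put
\[
\psi_k=\frac{\omega_k}{\omega_k^2+\lambda_k^2},\qquad Q_k=\frac{\lambda_k^2+\e|\dot\omega_k|}{\omega_k^2+\lambda_k^2}.
\]
Since $F^k\circ\Phi_\alpha=e^{ik\cdot\alpha}F^k$, along a solution we have $\frac d{d\tau}F^k=i\e^{-1}\omega_kF^k+dF^kX$ in each component. Hence
\begin{equation}\label{id}
F^k=\frac d{d\tau}\big(-i\e\psi_kF^k\big)+i\e\psi_k\,dF^kX+\Big(\frac{\lambda_k^2}{\omega_k^2+\lambda_k^2}+i\e\dot\psi_k\Big)F^k .
\end{equation}
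The last bracket has modulus at most $Q_k$. We integrate (\ref{id}) in time and sum over $k\ne0$.

Let $z(0)\in\Gamma_M$. By Lemma 3.1 and (\ref{a}), we have $y_j\le Cja_j$ up to time $\tau_*$. For non-resonant $k$ we have $\e|\psi_k|+Q_k\le C\e|k|/\Omega_k$. For resonant $k$ we have $\e|\psi_k|\le\sqrt\e\,j^{-3/8}/a_j$. Use Lemma 2.2, and Lemma 4.2 with $x=y$ and $\Lambda_j=j^{-3/8}/a_j$. At every time up to $\tau_*$ we obtain
\[
\sum_{k\ne0}\e|\psi_k|\big(|F^k|_p+|dF^kX|_p\big)+\sum_{k\ \rm non\mbox{-}resonant}Q_k|F^k|_p\le C\sqrt\e .
\]

It remains to estimate the mean of $\int_0^{\tau_*}Q_k|F^k|_p\,d\tau$ for resonant $k$. By Theorem 3.4 it is at most
\[
C\sup_{\|\theta\|_\infty\le M'}\int_{B(R)}Q_k|F^k|_p\,d\mu_\theta .
\]
Let $(q,S)$ attain the minimum in $E_k(a)$. Lemma 2.2 gives $|F^k|_p\le CE_k(a)\prod_S|z_i|/a_i$. Comparing Gaussian densities, we see that $\big(\prod_S|z_i|/a_i\big)\mu_\theta\le C\mu_{\theta'}$, where $\theta'_i=\theta_i+1$ for $i\in S$ and $\theta'_i=\theta_i$ otherwise. By Lemma 4.1,
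\[
\int_{B(R)}Q_k\,d\mu_{\theta'}\le C|k|^C\Big(\frac{\lambda_kj}{a_j^2}+\frac{\e j^{7/4}}{\lambda_k}\Big)\le C\sqrt\e\,|k|^C\frac{j^{11/8}}{a_j}.
\]
Lemma 4.2 with $x=a$ and $\Lambda_j=j^{11/8}/a_j$ bounds the sum over resonant $k$ by $C\sqrt\e$.\qed

We can now prove (i). The measures $\nu_M$ increase to $\bar\nu$. By (\ref{ac}), the sets
\[
\Gamma_M\cap\{d\nu/d\bar\nu\le M\,d\nu_M/d\bar\nu\}
\]
increase to a set of full $\nu$-measure. So we can find $M$ and a compact set $\Gamma\subset\mathcal D_T\cap\Gamma_M$ such that $\nu(\mathcal D_T\setminus\Gamma)<\rho$ and $\nu\le M\nu_M$ on $\Gamma$.

Choose $R$ so that $|J(\tau)|_p\le R^2-1$ for all data in $\Gamma$ and all $\tau\le T$. If $\tau_*<T$, then $|I^\e(\tau_*)-J(\tau_*)|_p\ge1$. Therefore on $\Gamma$
\[
\Delta_\e\le\sup_{\tau\le\tau_*}|I^\e(\tau)-J(\tau)|_p\le C\sup_{\tau\le\tau_*}\Big|\int_0^\tau\big(F-\langle F\rangle\big)(z(s))\,ds\Big|_p .
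\]
The second inequality is Gronwall's lemma, as $\langle F\rangle$ is Lipschitz on $B^I(R)$. Now (i) follows from Lemma 4.3.

Finally, suppose that the a-priori bound holds and that $v\notin\mathcal D_T$. Then $|I^\e|_p\le C_0$ on $[0,T]$ for all data near $v$, while the averaged solution issued from $v$ is unbounded. Choose $T'<T$ with $v\in\mathcal D_{T'}$ and $|J(T')|_p>C_0+1$. For the time $T'$ and all $\e$, we have $\Delta_\e=1$ on a fixed neighbourhood of $v$. This contradicts (i), because $\nu$ charges every open set. Hence $\mathcal D_T=h^p$.\qed

\subsection{Proof of assertion (ii)}

Keep $\Gamma$, $M$ and $R$, and fix $k\neq0$. The function $1/|z_j|$ is $\mu_\theta$-integrable, uniformly for bounded $\theta$. By Theorem 3.4, the $\nu_M$-mean of $\int_0^{\tau_*}|z_j|^{-1}d\tau$ is bounded uniformly in $\e$. In particular, the Lipschitz function $z_j(\tau)$ almost surely has no zeros on $[0,\tau_*]$.

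We may therefore use (\ref{id}) with $G=e^{ik\cdot\varphi}$ in place of $F^k$ and with $\lambda_k=\sqrt\e$. We have
\[
|G|=1,\qquad |dG\,X|\le C\sum_j|k_j|/|z_j|,\qquad \e|\psi_k|\le\sqrt\e .
\]
By Theorem 3.4 and Lemma 4.1, the mean of $\int_0^{\tau_*}Q_k\,d\tau$ is at most $C_k\sqrt\e$. So the mean of $\sup_{\tau\le\tau_*}|\int_0^\tau G\,ds|$ is at most $C_k\sqrt\e$. By (i), the part of $\Gamma$ where $\tau_*<T$ has measure $O(\sqrt\e)$. This proves (ii).\qed

\section{Application to a damped and forced equation}

Here we prove Proposition 0.3, so $f(u)=-|\partial_x|^{-s}u+A\cos2\pi x$ and $q_0=0$. Case (a) clearly applies.

We first check the a-priori bound, in both time directions. It is immediate in $H^0$. Given this bound, $|\int u^3|+|\int u^2f(u)|\le C\|u\|_1$, and Gronwall's lemma for $\mathcal H$ gives the bound in $H^1$. For $m\ge2$, KdV has an integral equal to $\|u\|_m^2$ plus a polynomial that is continuous on $H^{m-1}$. By induction its derivative in $\tau$ is $O(1+\|u\|_m^2)$, which gives the bound in $H^m$. For non-integer $p$, apply Lemma 3.1 with $\lfloor p\rfloor$ in place of $p$ and with $\zeta=1$.

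The lower bounds come from the passage through the resonance $W_1=0$. The mechanism is familiar in finite dimension \cite{LM,BaK}. Consider a datum $v$ such that:
\begin{enumerate}
\item[(R)] On $[0,T]$ we have $J_1>0$ and $\frac d{d\tau}W_1(J)>0$. At some $\tau_0\in(0,T)$ the point $J^0=J(\tau_0)$ satisfies $W_1(J^0)=0$, while $\omega_k(J^0)\ne0$ for all $k\notin\Z e_1$.
\end{enumerate}
Let $\chi(\varphi_1)$ be the average of $dW_1(J^0)F(J^0,\varphi)$ over $\varphi_2,\varphi_3,\dots$. By (R), the mean value $\bar\chi$ of $\chi$ is positive.

\head{Lemma 5.1.} {\it Let (R) hold. If $\chi$ is not constant, then $\liminf_{\e\to0}\e^{-1/2}\Delta_\e(v)>0$. If $\chi$ takes a negative value, then $\limsup_{\e\to0}\Delta_\e(v)>0$.}
\pf Let $\e\to0$ along a sequence on which $\Delta_\e\to0$, and let $\tau_\e\to\tau_0$. Then $z_1$ stays away from zero, and we lift $\varphi^\e_1$ continuously to $\R$, starting from a fixed initial value. Put
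\[
\gamma_\e(t)=\varphi_1^\e(\tau_\e+\sqrt\e\,t),\qquad\eta_\e(t)=\e^{-1/2}W_1\big(I^\e(\tau_\e+\sqrt\e\,t)\big).
\]
Locally uniformly in $t$ we have
\[
\gamma_\e'=\eta_\e+O(\sqrt\e),\qquad\eta_\e(t)=\eta_\e(0)+\int_0^t\chi(\gamma_\e)\,dt'+o(1).
\]
Indeed, the series $\sum F^k$ converges uniformly, and each $k\notin\Z e_1$ contributes $O(\sqrt\e)$ to $\eta_\e(t)-\eta_\e(0)$, by (\ref{id}) with $\lambda_k=0$. So if $\eta_\e(0)\to0$, a subsequence of $\gamma_\e$ converges modulo $2\pi$, in $C^1_{\rm loc}$, to a solution of
\[
\gamma''=\chi(\gamma),\qquad\gamma'(0)=0 .
\]

Suppose that $\Delta_\e=o(\sqrt\e)$ along a sequence, and take $\tau_\e=\tau_0$. Then $\eta_\e(t)\to\bar\chi t$. So $\chi(\gamma(0)+\bar\chi t^2/2)=\bar\chi$ for all $t$, and $\chi$ is constant. This proves the first assertion.

Suppose now that $\chi(\gamma_*)<0$ and that $\Delta_\e\to0$ as $\e\to0$. Then $\e\varphi_1^\e(\tau)$ converges uniformly to $\int_0^\tau W_1(J)\,ds$. This function has a negative minimum, attained only at $\tau_0$. So $\min_{[0,T]}\varphi_1^\e$ tends to $-\infty$, and it is attained at points $\tau_\e\to\tau_0$. The minimum depends continuously on $\e$. Hence it equals $\gamma_*$ modulo $2\pi$ along some sequence $\e\to0$. At a minimum $\gamma_\e'(0)=0$, so $\eta_\e(0)\to0$. The limit $\gamma$ has a minimum at $t=0$, while $\gamma''(0)=\chi(\gamma_*)<0$. This is a contradiction.\qed

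To find data satisfying (R) we start from a cnoidal wave at rest. Let $\wp$ be the Weierstrass function with periods $1$ and $ib$, and put $u_*(x)=2\wp(x+ib/2)$. This is a real stationary solution of KdV. It is the Lam\'e potential, for which only the first gap is open. Its Fourier series is
\[
u_*(x)=-\frac{2\pi^2}3\mathrm E_2(ib)-8\pi^2\sum_{n\ge1}\frac{n\cos2\pi nx}{\sinh\pi nb},
\]
where $\mathrm E_2$ is the Eisenstein series. We have $\mathrm E_2(ib)\to1$ as $b\to\infty$, and $\mathrm E_2(ib)=6/(\pi b)-b^{-2}\mathrm E_2(i/b)\to-\infty$ as $b\to0$. Fix $b$ with $\mathrm E_2(ib)=0$. Then $u_*$ has zero mean, its actions are $J^*=(J_1^*,0,0,\dots)$ with $J_1^*>0$, and $W_1(J^*)=0$.

The torus $\{I=J^*\}$ consists of the translates $u=u_*(\cdot+x_0)$, and its Haar measure is $dx_0$. On it $F_n=0$ for $n\ge2$. Differentiating the identity $\|u\|_0^2=4\pi\sum nI_n$ in the direction $f(u)$, we find
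\[
2\pi F_1=\int_\T uf(u)\,dx=-\|u_*\|_{-s/2}^2-\frac{4\pi^2A}{\sinh\pi b}\cos2\pi x_0 .
\]
At $J^*$ the function $\chi$ equals $\partial_{I_1}W_1(J^*)F_1$, and $\partial_{I_1}W_1<0$ by Lemma 1.3. So $\chi$ is not constant, it has positive mean, and it takes negative values if $|A|$ is large. These properties persist near $J^*$.

We may decrease $T$, since this only decreases $\Delta_\e$. Then there is a ball $V\subset h^p$ centred at $\Psi(u_*)$ such that, for $v\in V$, the averaged solution stays near $J^*$ on $[-T,T]$ and crosses $\{W_1=0\}$ exactly once. The crossing time $\tau_0(v)\in(-T,T)$ is real-analytic in $v$. The open set $U=\{v\in V:\tau_0(v)>0\}$ is not empty.

Let $k\notin\Z e_1$. The analytic function $v\mapsto\omega_k(J(\tau_0(v)))$ is not identically zero on $V$. Otherwise $\omega_k$ would vanish on $\{W_1=0\}\cap h^p_{I+}$ near $J^*$. Then $dW(J^*)k$ would be proportional to $dW(J^*)e_1$, contrary to Lemma 1.3. By Taylor's formula, each $v\in V$ therefore lies on a slice $V\cap(v+\Pi_Nh^p)$ on which the function is not identically zero. By Fubini's theorem its zero set is $\mu$-null. So (R) holds for almost every $v\in U$, and Proposition 0.3 follows from Lemma 5.1.\qed

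We end with the consequence for the angles mentioned in the Introduction. For fixed $v$, Lemma 3.1 shows that the curves $I^\e$ lie in a compact subset of $h_I^p$, and they are uniformly Lipschitz. If $\varphi^\e$ equidistributes on every subinterval of $[0,T]$ as $\e\to0$, then every limit of these curves solves (\ref{av}), and so $\Delta_\e(v)\to0$. For large $|A|$ this fails at almost every point of $U$, although for $s>1$ the equation satisfies Assumption A of \cite{H1}.

\section*{Appendix}

We prove Lemma 1.3. The argument is a quantitative version of the one of Krichever and of Bikbaev and Kuksin \cite{BK}. By Lemma 1.2 and density, we may assume that $I_1,\dots,I_g>0$, that $I_j=0$ for $j>g$, and that all vectors are supported in $\{1,\dots,g\}$. The constants must not depend on $g$.

{\it Spectral data.} Let $\lambda_0$ be the bottom of the spectrum of $-\partial_x^2+u$. Let $G_n=(\lambda_{2n-1},\lambda_{2n})$, $n\le g$, be its gaps, with lengths $\gamma_n$. The eigenvalue asymptotics and the compactness of $B(R)$ in $h^0$ give
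\[
\gamma_n\le C,\qquad\operatorname{dist}(G_n,G_j)\ge c|n^2-j^2|,\qquad\lambda-\lambda_0\asymp n^2\ \text{ on }G_n .
\]
Put $\mathcal R=\prod_{i=0}^{2g}(\lambda-\lambda_i)$. In the upper half-plane, the quasimomentum and the quasienergy are
\[
\bp=\int_{\lambda_0}^\lambda\frac{\mathcal P}{2\sqrt{\mathcal R}}=\lambda^{1/2}+O(\lambda^{-3/2}),\qquad
\bq=\int_{\lambda_0}^\lambda\frac{3\mathcal Q}{2\sqrt{\mathcal R}}=\lambda^{3/2}+O(\lambda^{-1/2}).
\]
Here $\mathcal P=\prod(\lambda-c_n)$ with $c_n\in G_n$, the polynomial $\mathcal Q$ is real and monic of degree $g+1$, and both integrands have zero integral over every gap. The functions $\bp,\bq$ are real on the spectrum and imaginary on $(-\infty,\lambda_0)$. Write $\phi=\operatorname{Im}\bp\geq0$. The classical formulas for the actions and frequencies (see \cite{Ku,KP}) read
\[
\operatorname{Re}\bp|_{G_n}=\pi n,\qquad\operatorname{Re}\bq|_{G_n}=W_n/8,\qquad I_n=\frac2\pi\int_{G_n}\phi\,d\lambda .
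\]

On $G_n$ we have
\[
\phi'(\lambda)=\frac{(c_n-\lambda)\chi_n(\lambda)}{\sqrt{(\lambda_{2n}-\lambda)(\lambda-\lambda_{2n-1})}},\qquad
\chi_n=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_{j\ne n}\frac{|\lambda-c_j|}{\sqrt{(\lambda-\lambda_{2j-1})(\lambda-\lambda_{2j})}}.
\]
The logarithm of the $j$-th factor is $O(|n^2-j^2|^{-1})$, so $\chi_n\asymp1/n$. Using $\int_{G_n}\phi=\int_{G_n}(c_n-\lambda)\phi'$, we deduce that
\[
L_n:=\int_{G_n}\frac{\phi'\,d\lambda}{c_n-\lambda}\asymp\frac1n,\qquad I_n\ge\frac{c\gamma_n^2}n,\qquad|\phi''(c_n)|\ge\frac c{n\gamma_n}.
\]

{\it Positivity.} Write $m=\mathcal Q/\mathcal P=\lambda+{\rm const}+\sum_j\rho_j/(c_j-\lambda)$. For real $t$ the polynomial $\mathcal Q-t\mathcal P$ has a root in each gap, so all its $g+1$ roots are real. Hence $m$ takes no real value in the upper half-plane. It follows that $\operatorname{Im}m>0$ there, and so all $\rho_j\ge0$. Now integrate by parts in the identity $\int_{G_n}m\phi'=0$:
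\[
\rho_nL_n=\int_{G_n}\Big(1+\sum_{j\ne n}\frac{\rho_j}{(c_j-\lambda)^2}\Big)\phi\,d\lambda\ge\frac\pi2I_n .
\]
Thus $\rho_n\ge c\gamma_n^2$.

{\it Variation of the actions.} Let $\delta$ denote the derivative with respect to $I$ in the direction $\xi$, at fixed $\lambda$. Near a branch point $\lambda_i$ we have $\delta\bp=-\bp'\delta\lambda_i+O(1)$ and $\delta\bq=-\bq'\delta\lambda_i+O(1)$. The function $\sqrt{\mathcal R}\,\delta\bp$ is locally bounded, real on $\R$ and $O(\lambda^{g-1})$ at infinity. So it is a real polynomial of degree less than $g$, and
\[
\delta\bp=\bp'\sum_j\frac{d_j}{c_j-\lambda},\qquad d_j\in\R .
\]
Put $\eta_n=\frac2\pi L_nd_n$. The formula $\xi_n=\frac2\pi\int_{G_n}\operatorname{Im}\delta\bp$ becomes $\xi=(1-K)\eta$, where $K_{nn}=0$ and
\[
0\le K_{nj}=\frac1{L_j}\int_{G_n}\frac{\phi\,d\lambda}{(c_j-\lambda)^2}\le\frac{CI_n}{j(j-n)^2},\qquad j\ne n .
\]
Estimating Hilbert--Schmidt norms, we get
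\[
\|K\|\le C,\qquad\|K(1-\Pi_N)\|+\|(1-\Pi_N)K\|\le C/N .
\]

{\it The Hessian.} Consider $\Xi=\delta\bp\,(\delta\bq-3m\,\delta\bp)$. It is holomorphic in the upper half-plane and $O(\lambda^{-2})$ at infinity. It is integrable at the branch points, because $\bq'=3m\bp'$. At $c_n$ it has at most a simple pole, with residue $-3\rho_n\phi''(c_n)^2d_n^2$. On the real line, $\operatorname{Im}\Xi$ equals $\frac18\delta W_n\operatorname{Im}\delta\bp$ on $G_n$ and vanishes elsewhere. By Cauchy's theorem, the principal value of $\int_\R\Xi$ is $i\pi$ times the sum of the residues. Taking imaginary parts, we obtain
\[
\xi\cdot dW\xi=-\sum_n\Upsilon_n\eta_n^2,\qquad \Upsilon_n=\frac{12\pi^2\rho_n\phi''(c_n)^2}{L_n^2}\ge c .
\]
Since $\|\xi\|\le C\|\eta\|$, the first inequality of the lemma follows.

By Lemma 1.2 we also have $|\xi\cdot dW\xi|\le C\|\xi\|^2$. This gives $\|(1-K)^{-1}\|\le C$ and, on taking $\eta=e_n$, also $\Upsilon_n\le C$. Let $\eta',\eta''$ correspond to $\xi',\xi''$. Then $\eta''-\xi''=(1-K)^{-1}K\xi''$ has norm at most $C\|\xi''\|/N$, and $(1-\Pi_N)\eta'=(1-\Pi_N)K\eta'$ has norm at most $C\|\xi'\|/N$. The matrix $dW$ is symmetric, so by polarization
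\[
|\xi'\cdot dW\xi''|=\Big|\sum_n\Upsilon_n\eta_n'\eta_n''\Big|\le C\|\eta'\|\|\eta''-\xi''\|+C\|(1-\Pi_N)\eta'\|\|\xi''\|\le\frac CN\|\xi'\|\|\xi''\| .\quad\square
\]

\begin{thebibliography}{99}
\bibitem{An} D.~V. Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 24 (1960).
\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, On the regularization mechanism for the periodic Korteweg--de Vries equation, {\it Comm. Pure Appl. Math.} 64 (2011).
\bibitem{BaK} V. Bakhtin and Yu. Kifer, Nonconvergence examples in averaging, {\it Contemp. Math.} 469 (2008).
\bibitem{BK} R. Bikbaev and S. Kuksin, On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I.~Krichever, {\it Lett. Math. Phys.} 28 (1993).
\bibitem{CD} A. Cohen and R. DeVore, Kolmogorov widths under holomorphic mappings, {\it IMA J. Numer. Anal.} 36 (2016); arXiv:1502.06795.
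\bibitem{ET} M.~B. Erdo\u gan and N. Tzirakis, Global smoothing for the periodic KdV evolution, {\it Int. Math. Res. Not.} (2013).
\bibitem{H1} G. Huang, An averaging theorem for a perturbed KdV equation, {\it Nonlinearity} 26 (2013), 1599--1621; arXiv:1301.1585.
\bibitem{H2} G. Huang, On long time dynamics of perturbed KdV equations, {\it J. Differential Equations} 259 (2015); arXiv:1310.5462.
\bibitem{H3} G. Huang, Long-time stability of KdV actions near finite-gap tori under Hamiltonian perturbations, arXiv:2610.34601.
\bibitem{KMMT} T. Kappeler, A. Maspero, J. Molnar and P. Topalov, On the convexity of the KdV Hamiltonian, {\it Comm. Math. Phys.} 346 (2016); arXiv:1502.05857.
\bibitem{KM} T. Kappeler and J. Molnar, On the wellposedness of the KdV/KdV2 equations and their frequency maps, {\it Ann. Inst. H. Poincar\'e C} 35 (2018), 101--160.
\bibitem{KP} T. Kappeler and J. P\"oschel, {\it KdV \& KAM}, Springer, 2003.
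\bibitem{KST} T. Kappeler, B. Schaad and P. Topalov, Qualitative features of periodic solutions of KdV, {\it Comm. Partial Differential Equations} 38 (2013); arXiv:1110.0455.
\bibitem{KK} E. Korotyaev and S. Kuksin, KdV Hamiltonian as function of actions, arXiv:1110.4475.
\bibitem{Ku} S. Kuksin, {\it Analysis of Hamiltonian PDEs}, Oxford University Press, 2000.
\bibitem{KPi} S. Kuksin and A. Piatnitski, Khasminskii--Whitham averaging for randomly perturbed KdV equation, {\it J. Math. Pures Appl.} 89 (2008).
\bibitem{LM} P. Lochak and C. Meunier, {\it Multiphase Averaging for Classical Systems}, Springer, 1988.
\bibitem{Ne} A.~I. Neishtadt, Averaging in multifrequency systems II, {\it Dokl. Akad. Nauk SSSR} 226 (1976).
\bibitem{OTT} T. Oh, Y. Tsutsumi and N. Tzvetkov, Quasi-invariant Gaussian measures for the cubic nonlinear Schr\"odinger equation with third order dispersion, arXiv:1805.08409.
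\bibitem{YZ} X. Yuan and J. Zhang, Averaging principle for the KdV equation with a small initial value, {\it Nonlinearity} 29 (2016).
\end{thebibliography}
\end{document}
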